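\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{assumption}{\bf Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Positivity and oscillation for monotone symbols]{Positivity and oscillation of solutions to convolution equations with monotone symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convolution equations on a finite interval, and more generally on a ball in $\R^d$, whose symbol is a monotone function of the modulus $k$ of the frequency. The kernel may change sign, so that neither a maximum principle nor total positivity is available. We prove that for $d=1,2$ the principal eigenfunction is nevertheless positive. With the symbol $\psi$ normalised to increase from $\psi(0)=0$, the same holds for $d\geq3$ if $\psi(k)/k^{d-2}$ is nondecreasing. On an interval we prove Sturm's oscillation theorem: if $\psi(k)/k$ is nondecreasing, then the $n$-th eigenfunction has exactly $n-1$ zeros. Counterexamples show that neither of the exponents $d-2$ and $1$ can be lowered. The method is to place a point source at a zero of the eigenfunction and to apply a dilation identity to the response. It also yields positivity and oscillation theorems for Toeplitz matrices.
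\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The eigenfunctions of the convolution integral equation
\begin{equation}
\int_A K(x-t)f(t)\,dt=\lambda f(x),\qquad x\in A:=(-a,a),\label{eq:int}
\end{equation}
are the natural basis for many problems of signal analysis, potential theory and transport, but they are explicit for only a handful of kernels. The constructive theory of \eqref{eq:int}, from Hutson \cite{Hu64} to Ponomarev \cite{Po21}, rests on the hypothesis that the symbol $\hat K$ is even and decreases away from the origin. The asymptotic formulae and computations of \cite{Po21} then display the features of a Sturm--Liouville problem: simple eigenvalues, alternating parity, and eigenfunctions resembling sines and cosines. We ask how much of this picture is exact for an interval of arbitrary size. Is the first eigenfunction positive? Does the $n$-th one have $n-1$ zeros?

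Setting $\psi:=\hat K(0)-\hat K$ and $\mu:=\hat K(0)-\lambda$, we rewrite \eqref{eq:int} as
\begin{equation}
\psi(D)f=\mu f\ \text{ in }A,\qquad f=0\ \text{ outside }A,\label{eq:main}
\end{equation}
where $\psi(D)$ is the Fourier multiplier with the nondecreasing symbol $\psi(|\xi|)$. In this form the problem also makes sense for unbounded symbols, and with $A$ a ball in $\R^d$. It then includes the Dirichlet problem for any sum of positive powers of $-\Delta$ with positive coefficients.

Earlier answers to our two questions use much more than monotonicity. If $K>0$, the first eigenfunction is positive by the Perron--Frobenius argument, and if $K$ is totally positive, the theory of Gantmacher and Krein \cite{GaKr02} counts the zeros. For the sinc kernel, Slepian and Pollak \cite{SlPo61} obtain the count from a commuting differential operator, and \cite{Sl78} does so for the corresponding Toeplitz matrix. For a single power of $-\Delta$ in a ball, positivity comes from Boggio's explicit Green function \cite{GGS10,DiGr17}; in other domains it can fail \cite{GGS10,AbJa22}. Radial fourth-order operators with a second-order term are treated in \cite{LaWa15}.

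For the fractional Laplacian on an interval, $\psi(k)=k^\alpha$ with $0<\alpha<2$, Ba\~nuelos and Kulczycki \cite{BaKu04} bounded the number of zeros by $2n-2$ when $\alpha=1$. Simplicity of the spectrum was proved in \cite{FGMP23} and extended to a class of complete Bernstein functions of $-\Delta$ in \cite{KwWs26}. Recently Zhang \cite{Zh26} proved that there are exactly $n-1$ zeros, by means of an explicit representation of the eigenfunctions, and raised the problem of more general symbols. Under monotonicity alone, the only qualitative results known to us concern simplicity and parity: see \cite[Lem 2.1]{Po21} and, for Toeplitz matrices, Trench \cite{Tr93,Tr94}.

In the present work, we show that the answers are governed by the exponents $\gamma$ for which $\psi(k)/k^\gamma$ is nondecreasing. Positivity of the first eigenfunction holds throughout this class of symbols \emph{if and only if $\gamma\geq d-2$}. In particular, it holds for every monotone symbol on an interval or a disc, whatever the sign of the kernel. Sturm's count on an interval holds throughout the class \emph{if and only if $\gamma\geq1$}.

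The idea is simple to describe when $d=1$. Suppose that the first eigenfunction vanishes at $x_0$. By the Fredholm alternative, $(\psi(D)-\mu_1)g=\delta_{x_0}$ is solvable, and we can choose $g$ to have mean zero. Its primitive $v$ then vanishes outside $A$. Testing the equation against $(x-x_0)v$ annihilates the source and leaves
\[
\int_\R(\psi-\mu_1)|\hat v|^2d\xi+\int_\R k\psi'(k)|\hat v|^2d\xi=0,\qquad k=|\xi|.
\]
Both terms are nonnegative, and they cannot vanish together. This is an identity of Pohozaev type. The energy identity in \cite[Lem 2.1]{Po21} is its counterpart for the eigenfunction itself, and such identities for Green functions are familiar from \cite{BrPe89}. Their use at a zero of an eigenfunction appears to be new.

Section \ref{sec:props} lists the assumptions and elementary properties of the solutions. In Section \ref{sec:pos} we prove the positivity theorem, which also covers the inhomogeneous equation with a constant right-hand side. Section \ref{sec:osc} is devoted to the oscillation theorem, and Section \ref{sec:sharp} to the counterexamples. Section \ref{sec:toep} carries the method over to Toeplitz matrices. In Section \ref{sec:concl} we summarise the results and indicate what remains open.

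\section{Assumptions and solution properties}
\label{sec:props}

From now on $A:=\{x\in\R^d:|x|<a\}$, and functions on $A$ are extended by zero. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2$, $\hat u(\xi):=(2\pi)^{-d/2}\int e^{-i\xi\cdot x}u(x)dx$, and $k:=|\xi|$. A radial function is identified with its profile. The space $H_0^N$ consists of the functions in $H^N(\R^d)$ that vanish outside $A$. The letters $c$, $C$ denote positive constants which may change from line to line.

\begin{assumption}\label{ass:mon}
The function $\psi:[0,\infty)\to[0,\infty)$ is nondecreasing and not identically zero, $\psi(0^+)=0$, and $\psi(2k)\leq C(1+\psi(k))$.
\end{assumption}
\begin{assumption}[with exponent $\gamma$]\label{ass:ord}
The function $\psi(k)/k^\gamma$ is nondecreasing on $(0,\infty)$.
\end{assumption}

Assumption \ref{ass:mon} is always in force. It requires no smoothness, and its last condition, which implies polynomial growth, is automatic for bounded symbols. It thus covers all the kernels of \cite{Po21}. Assumption \ref{ass:ord} adds nothing when $\gamma\leq0$.

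We set
\[
Q(u,v):=\int_{\R^d}\psi(k)\,\hat u\,\overline{\hat v}\,d\xi,\qquad \E_\mu(u,v):=Q(u,v)-\mu\langle u,v\rangle,
\]
and abbreviate $Q(u):=Q(u,u)$, and likewise for other forms. Let $V:=\{u\in L^2(A):Q(u)<\infty\}$. Dilation followed by mollification shows that $C_c^\infty(A)$ is dense in $V$. Equation \eqref{eq:main} means that $f\in V$ and $\E_\mu(f,\cdot)=0$ on $V$.

If $\psi$ is unbounded, $V$ is compactly embedded in $L^2(A)$. If it is bounded, $\psi(\infty)\|u\|^2-Q(u)$ is the form of a compact positive injective operator. In either case there is an orthonormal basis of real eigenfunctions $f_n$, with eigenvalues
\[
0<\mu_1\leq\mu_2\leq\dots<\psi(\infty)
\]
given by the min-max principle. For $\mu<\mu_1$ there is a unique $u\in V$ such that
\begin{equation}
\psi(D)u-\mu u=1\ \text{ in }A.\label{eq:inhom}
\end{equation}

To an eigenvalue $\mu$ we attach $k_0:=\inf\{k:\psi(k)>\mu\}\in(0,\infty)$. This point lies in the support of the measure $d\psi$, and
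\begin{equation}
(\psi(k)-\mu)(k^2-k_0^2)\geq0,\quad\text{with strict inequality for }k>k_0.\label{eq:sign}
\end{equation}
The next lemma adapts a division argument used for Toeplitz matrices by Trench \cite{Tr93,Tr94}.

\begin{lemma}\label{lem:simple}
If $d=1$, all eigenvalues are simple. For every $d$, the eigenvalue $\mu_1$ is simple, $f_1$ is radial, and $\hat f_1$ vanishes neither at $k=0$ nor at the point $k_0$ attached to $\mu_1$.
\end{lemma}

\begin{proof}
Let $d=1$. A multiple eigenvalue $\mu$ has a complex eigenfunction with $\hat f(k_0)=0$. By the Paley--Wiener theorem, $\hat f(\xi)(\xi+k_0)/(\xi-k_0)$ is the transform of an element of $V$. Testing against it gives $\int(\psi-\mu)(\xi^2-k_0^2)|\hat f/(\xi-k_0)|^2d\xi=0$, contrary to \eqref{eq:sign}.

Now let $d$ be arbitrary. The transforms of radial functions in $L^2(A)$ are the even entire functions $p(k)$ of exponential type at most $a$ which belong to $L^2(\R_+,k^{d-1}dk)$. Let $\mu^{(d)}$ be the lowest radial eigenvalue. If $p$ is the transform of a minimiser in dimension $d+2$ and $\mu=\mu^{(d+2)}$, then by \eqref{eq:sign}
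\[
k_0^2\int_0^\infty(\psi-\mu)|p|^2k^{d-1}dk<\int_0^\infty(\psi-\mu)|p|^2k^{d+1}dk=0 .
\]
Hence $\mu^{(d)}<\mu^{(d+2)}$. By Bochner's relation, the problem for spherical harmonics of degree $\ell$ is the radial problem in dimension $d+2\ell$. All eigenfunctions for $\mu_1$ are therefore radial.

Let $p$ be the transform of one of them. If $p(k_0)=0$, testing against $p/(k^2-k_0^2)$ contradicts \eqref{eq:sign}. Thus $p(k_0)\neq0$, which also proves simplicity. If $p(0)=0$, testing against $q:=p/k^2$ gives $\int(\psi-\mu_1)|q|^2k^{d+1}dk=0$. As above, $\int(\psi-\mu_1)|q|^2k^{d-1}dk<0$, contrary to the minimality of $\mu_1$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\psi^{(j)}$ and $\psi$ satisfy Assumption \ref{ass:mon}. Suppose that $\psi^{(j)}\to\psi$ pointwise and $\psi^{(j)}\leq C(1+k)^M$ with $C$, $M$ independent of $j$. Then $\mu_n^{(j)}\to\mu_n$. If $\mu_n$ is simple, then $f_n^{(j)}\to f_n$ in $L^2$ for a suitable choice of signs. For fixed $\mu<\mu_1$, the solutions of \eqref{eq:inhom} converge weakly in $L^2$.
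\end{lemma}

\begin{proof}
Trial functions from $C_c^\infty(A)$ show that $\limsup\mu_l^{(j)}\leq\mu_l$ for each $l$. Pass to a subsequence along which $\mu_l^{(j)}\to\nu_l$ and $f_l^{(j)}\rightharpoonup g_l$ for $l\leq n$. The transforms converge pointwise and boundedly, so $g_l\in V$ by Fatou's lemma. Testing against $C_c^\infty(A)$ gives $\E_{\nu_l}(g_l,\cdot)=0$.

Choose $L$ with $\psi(L)>\mu_n$. The functions $(\psi^{(j)}-\mu_l^{(j)})|\hat f_l^{(j)}|^2$ and their pointwise limit all have integral zero, and their integrals over $k\leq L$ converge. Hence their integrals over $k>L$ converge too. There $\psi^{(j)}-\mu_l^{(j)}\geq c$ for large $j$, so by Scheff\'e's lemma the tails of $|\hat f_l^{(j)}|^2$ are uniformly small. Thus $f_l^{(j)}\to g_l$ in $L^2$. The $g_l$ are orthonormal eigenfunctions with $\nu_l\leq\mu_l$, which forces $\nu_l=\mu_l$.

Finally, the solutions of \eqref{eq:inhom} are bounded in $L^2$ and in energy, and the same testing identifies their weak limit.
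\end{proof}

For $d=1$, the two lemmas applied along the path $(1-t)k^2+t\psi$ show that $f_n$ is even for odd $n$ and odd for even $n$.

We shall work with regularised symbols. For an integer $N\geq1$ and large $R$, let
\begin{equation}
\psi_R(k):=\psi(k)\quad(k\leq R),\qquad\psi_R(k):=\psi(R)(k/R)^{2N}\quad(k>R).\label{eq:reg}
\end{equation}
These symbols satisfy Assumption \ref{ass:mon} with a constant independent of $R$, and they inherit Assumption \ref{ass:ord} if $2N\geq\gamma$. Their form domain is $H_0^N$, and Lemma \ref{lem:stab} applies as $R\to\infty$. For the symbol $\psi_R$ we define
\[
\D(u):=\int_0^\infty\int_{S^{d-1}}|\hat u(k\omega)|^2\,d\omega\;k^d\,d\psi_R(k)\geq0 .
\]
Assumption \ref{ass:ord} says that $k\,d\psi_R\geq\gamma\psi_R\,dk$, and so it implies
\begin{equation}
\D(u)\geq\gamma Q(u).\label{eq:DQ}
\end{equation}
If $u$ is real and both $u$ and $x\cdot\nabla u$ belong to $H_0^N$, we have the dilation identity
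\begin{equation}
2\E_\mu(u,x\cdot\nabla u)=\D(u)-d\,\E_\mu(u).\label{eq:dil}
\end{equation}
Indeed, the transform of $x\cdot\nabla u$ is $-(d+k\partial_k)\hat u$, so the left-hand side equals $-2d\,\E_\mu(u)-\int(\psi_R-\mu)k\partial_k|\hat u|^2d\xi$. Integration by parts in $k$ gives \eqref{eq:dil}. The boundary term vanishes along a sequence $k\to\infty$ because $Q(u)<\infty$.

\section{Positivity for $\gamma\geq d-2$}
\label{sec:pos}

\begin{theorem}\label{thm:pos}
Suppose that $\psi$ satisfies Assumption \ref{ass:mon} and, if $d\geq3$, Assumption \ref{ass:ord} with $\gamma=d-2$. Consider either of the following cases:
\begin{enumerate}
\item[(a)] $\mu=\mu_1$ and $u=f_1$, with the sign chosen so that $\int f_1>0$;
\item[(b)] $\mu<\mu_1$, with $\mu\geq0$ if $d\geq3$, and $u$ solves \eqref{eq:inhom}.
\end{enumerate}
Then $u>0$ almost everywhere in $A$. More precisely, $u$ has a positive essential infimum on each compact subset of $A\setminus\{0\}$. If $d=1$, or if $d\geq3$ and $\mu>0$, this holds on each compact subset of $A$.
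\end{theorem}

\begin{proof}
Fix $N$ with $2N>d$, so that functions in $H_0^N$ are continuous. Let $u_R$ be the counterpart of $u$ for the symbol \eqref{eq:reg}. Put $\mu_R:=\mu_1(\psi_R)$ in case (a) and $\mu_R:=\mu$ in case (b). For large $R$ the form $\E:=\E_{\mu_R}$ of $\psi_R$ is nonnegative on $H_0^N$. The functions $u_R$ are radial and tend to $u$ weakly in $L^2$, and strongly in case (a).

Fix $0<\rho_1<\rho_2<a$, allowing $\rho_1=0$ in the cases named in the last sentence of the theorem. Let $r\in[\rho_1,\rho_2]$ and $\eta:=u_R(r)$. We shall prove that $|\eta|\geq c$. All constants below are independent of $r$ and of large $R$.

\emph{Step 1: a source on the sphere $|x|=r$.} Choose a real radial $\varphi\in C_c^\infty(A\setminus\{0\})$ with $\langle\varphi,u\rangle\neq0$, and put $\varphi_R:=\varphi/\langle\varphi,u_R\rangle$. Let $\delta_r(w)$ be the mean of $w$ over $|x|=r$. We claim that there is a real radial $g\in H_0^N$ with $\int g=0$ and
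\begin{equation}
\E(g,w)=\delta_r(w)-\eta\langle\varphi_R,w\rangle\qquad\text{for all real }w\in H_0^N.\label{eq:g}
\end{equation}
The right-hand side vanishes for $w=u_R$. In case (a), a solution thus exists by the Fredholm alternative. Since $\int u_R\neq0$ by Lemma \ref{lem:simple}, we can add a multiple of $u_R$ to make its mean zero. In case (b), the solution is unique and $\int g=\E(g,u_R)=0$.

Define
\[
h(x):=\int_0^1g(tx)\,t^{d-1}dt,\qquad v(x):=x\,h(x).
\]
Then $\operatorname{div}v=d\,h+x\cdot\nabla h=g$. Minkowski's inequality gives $h\in H^N(\R^d)$, and $h$ vanishes outside $A$ because $\int g=0$. Consequently $h$, $x\cdot\nabla h$ and the components of $v$ and of $(x\cdot\nabla)v$ all lie in $H_0^N$.

\emph{Step 2: the identity.} Extend the forms to vector fields by summing over components. Since $h$ is radial, $\nabla(|x|^2h)=v+(x\cdot\nabla)v$. By \eqref{eq:dil},
\begin{align*}
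2\E(g,h)&=\D(h)+d\,\E(h),\\
2\E(g,|x|^2h)&=-2\E\bigl(v,v+(x\cdot\nabla)v\bigr)=-\D(v)+(d-2)\E(v).
\end{align*}
We take $w=(r^2-|x|^2)h$ in \eqref{eq:g}. As $\delta_r(w)=0$, we obtain
\begin{equation}
r^2\bigl[\D(h)+d\,\E(h)\bigr]+\bigl[\D(v)-(d-2)\E(v)\bigr]=-2\eta\langle\varphi_R,w\rangle\leq C|\eta|\,\|v\|.\label{eq:key}
\end{equation}
The last inequality holds because $\varphi$ vanishes near the origin.

\emph{Step 3: coercivity.} For $d=2$ the second bracket in \eqref{eq:key} is $\D(v)\geq0$. For $d\geq3$ it is at least $(d-2)\mu_R\|v\|^2$ by \eqref{eq:DQ}. For $d=1$ the function $v$ is odd, hence orthogonal to the first eigenfunction, and the bracket is at least $(\mu_2(\psi_R)-\mu_R)\|v\|^2$. So the second bracket is always nonnegative, and it is at least $c\|v\|^2$ whenever $\rho_1=0$ is allowed.

We next show that the first bracket is at least $c\|h\|^2$. This is clear in case (b). In case (a), write $h=\alpha u_R+h^\perp$ with $h^\perp\perp u_R$. Lemmas \ref{lem:simple} and \ref{lem:stab} give $\E(h)\geq c\|h^\perp\|^2$. Let $\D_0$ be the part of $\D$ coming from $k\leq k_0+1$, where $k_0$ is attached to $\mu_1(\psi)$. It is a bounded nonnegative form on $L^2(A)$, independent of large $R$. Since $k_0\in\operatorname{supp}d\psi$ and $\hat f_1(k_0)\neq0$, we have $\D_0(f_1)>0$, and so $\D_0(u_R)\geq c$. Therefore
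\[
c\alpha^2\leq2\D_0(h)+2\D_0(h^\perp)\leq C\bigl(\D(h)+\E(h)\bigr),
\]
as required.

Because $\|v\|\leq a\|h\|$, the left-hand side of \eqref{eq:key} is at least $c\|v\|^2$ in all cases. Hence $\|v\|\leq C|\eta|$.

\emph{Step 4: conclusion.} Take $\chi\in C_c^\infty(A)$ equal to $1$ for $|x|\leq\rho_2$. The symbols $\psi_R$ have a common polynomial bound, so \eqref{eq:g} with $w=\chi$ yields
\[
1=\eta\langle\varphi_R,\chi\rangle-\E(v,\nabla\chi)\leq C|\eta|+C\|v\|\leq C|\eta|.
\]
Thus $|u_R|\geq c$ on the shell $\rho_1\leq|x|\leq\rho_2$. Being radial and continuous, $u_R$ has one sign there. In the weak limit, either $u\geq c$ or $u\leq-c$ almost everywhere on the shell. The shell is arbitrary, so $u$ has one sign in $A$. It is positive because $\int u>0$; in case (b) this follows from $\int u=\E_\mu(u)$.
\end{proof}

In terms of \eqref{eq:int}, let $K$ be continuous and integrable on $\R$, with $\hat K$ even and nonincreasing in $|\xi|$. Then the eigenfunction of the largest eigenvalue $\lambda_1$ is positive at every point of the interval. The same is true of the solution of $\lambda u(x)-\int_AK(x-t)u(t)dt=1$ for each $\lambda>\lambda_1$.

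\section{Oscillation on an interval for $\gamma\geq1$}
\label{sec:osc}

\begin{theorem}\label{thm:osc}
Let $d=1$, and suppose that $\psi$ satisfies Assumptions \ref{ass:mon} and \ref{ass:ord} with $\gamma=1$. Then, for every $a>0$ and $n\geq1$, the eigenfunction $f_n$ is continuous in $A$ and has exactly $n-1$ zeros there. It changes sign at each zero $x_j$, and the zero is simple in the sense that $|f_n(x)|\geq c|x-x_j|$ near $x_j$.
\end{theorem}

\begin{proof}
We use \eqref{eq:reg} with $N=1$. Then $\psi_R=\kappa k^2+b(k)$, where $\kappa=\psi(R)/R^2$ and $b$ is bounded with compact support. Thus $\psi_R(D)$ is $-\kappa\,d^2/dx^2$ plus a convolution with a smooth function. In Steps 1--5, the forms, the eigenvalue $\mu_n$ and the eigenfunction $f:=f_n\in C^2(\bar A)$ refer to $\psi_R$. Constants are independent of large $R$.

\emph{Step 1: two identities.} Let $x_0\in A$, and let $u\in H_0^1$ be real and of class $C^2$ on $[-a,x_0]$ and on $[x_0,a]$. For $\mu\in\R$ write
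\[
(\psi_R(D)-\mu)u=h+\beta\delta_{x_0}\ \text{ in }A,\qquad u_\pm:=\sqrt\kappa\,u'(\pm a).
\]
Here $h$ is piecewise continuous, and $-\beta/\kappa$ is the jump of $u'$ at $x_0$. Then
\begin{gather}
2\int_Ah\,(x-x_0)u'\,dx=\D(u)-\E_\mu(u)-(a-x_0)u_+^2-(a+x_0)u_-^2,\label{eq:poh}\\
\int_Ahf'\,dx+\beta f'(x_0)+(\mu_n-\mu)\int_Afu'\,dx=u_-f_--u_+f_+.\label{eq:tr}
\end{gather}
For the part $-\kappa\,d^2/dx^2$ of the operator, both follow by integrating by parts on either side of $x_0$. The bounded part $b(D)-\mu$ contributes to \eqref{eq:poh} by the computation that gave \eqref{eq:dil}. It cancels in \eqref{eq:tr} because it is symmetric and commutes with $d/dx$.

By \eqref{eq:DQ} we have
\begin{equation}
\D(u)-\E_{\mu_n}(u)\geq\mu_n\|u\|^2.\label{eq:coer}
\end{equation}
Taking $u=f$ and $\mu=\mu_n$ in \eqref{eq:poh}, and using the parity of $f$, we find
\begin{equation}
f_+^2=f_-^2\geq\mu_n/(2a)\geq c.\label{eq:bdry}
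\end{equation}

\emph{Step 2: no double zeros.} We claim that on each compact interval $J\subset A$
\begin{equation}
|f|+|f'|\geq c_J>0.\label{eq:trans}
\end{equation}
Let $x_0\in J$ and $\eta:=|f(x_0)|+|f'(x_0)|$. As in Section \ref{sec:pos}, choose $\varphi_R$ with $\langle\varphi_R,f\rangle=1$, a bounded multiple of a fixed function in $C_c^\infty(A)$. By Lemma \ref{lem:simple} and the Fredholm alternative, we can solve
\[
(\psi_R(D)-\mu_n)u=\delta_{x_0}-f(x_0)\varphi_R\ \text{ in }A,\qquad u\in H_0^1.
\]
By \eqref{eq:bdry}, we can add a multiple of $f$ so that $u_-=0$. Then \eqref{eq:tr} reads
\[
f'(x_0)+f(x_0)\langle\varphi_R',f\rangle=-u_+f_+,
\]
whence $|u_+|\leq C\eta$. Now \eqref{eq:poh} and \eqref{eq:coer} give
\[
\mu_n\|u\|^2\leq(a-x_0)u_+^2+2f(x_0)\bigl\langle((x-x_0)\varphi_R)',u\bigr\rangle\leq C\eta^2+C\eta\|u\|,
\]
and so $\|u\|\leq C\eta$. Testing the equation against a fixed $\chi\in C_c^\infty(A)$ equal to $1$ on $J$, we obtain
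\[
1=\E_{\mu_n}(u,\chi)+f(x_0)\langle\varphi_R,\chi\rangle\leq C\eta.
\]
This is \eqref{eq:trans}.

\emph{Step 3: the count for $\psi_R$.} Fix $R$ and consider the symbols $\kappa k^2+t\,b(k)$, $0\leq t\leq1$. Each satisfies both assumptions and equals $\kappa k^2$ for $k>R$. By Steps 1 and 2, its $n$-th eigenfunction has only simple zeros in $\bar A$. Up to sign, this eigenfunction depends continuously on $t$ in $L^2$ by Lemma \ref{lem:stab}, and then in $C^1(\bar A)$ by the equation. The number of its zeros in $A$ is therefore independent of $t$. At $t=0$ it equals $n-1$.

\emph{Step 4: the zeros stay away from the endpoints.} Assumption \ref{ass:ord} gives $1+k\leq C(1+\psi_R(k))$, and $\mu_1(\psi_R)\geq c$. Hence $\|w\|_{H^{1/2}}^2\leq CQ(w)$ on $H_0^1$.

Let $f(x_0)=0$ with $x_0\in A$. The functions $u\in H_0^1$ for which $h:=\psi_R(D)u$ is a step function on $A$, constant on either side of $x_0$, form a two-dimensional space. Choose $u\neq0$ in it with $u_+=0$. Integration by parts gives $\int h(x-x_0)u'=-\int hu=-Q(u)$ and $\int hf'=0$. With $\mu=0$, identities \eqref{eq:poh} and \eqref{eq:tr} become
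\[
(a+x_0)u_-^2=\D(u)+Q(u)>0,\qquad u_-f_-=\mu_n\int_Afu'\,dx.
\]
Therefore
\[
|u_-f_-|\leq\mu_n\|f\|_{H^{1/2}}\|u\|_{H^{1/2}}\leq C(a+x_0)^{1/2}|u_-|.
\]
By \eqref{eq:bdry}, $a+x_0\geq c$. By symmetry, $a-x_0\geq c$ as well.

\emph{Step 5: uniform convergence.} Let $\chi\in C_c^\infty(A)$ and $w(\xi):=1+\psi_R(|\xi|)$. Transforming the equation $\chi\,w(D)f=(1+\mu_n)\chi f$, we get
\[
\widehat{\chi f}(\xi)=\frac{1+\mu_n}{w(\xi)}\widehat{\chi f}(\xi)+\frac1{\sqrt{2\pi}}\int_\R\hat\chi(s)\,\Delta_s(\xi)\,w(\xi-s)\hat f(\xi-s)\,ds,
\]
where $\Delta_s(\xi):=1/w(\xi-s)-1/w(\xi)$. Since $w\geq c(1+|\xi|)$, the first term has norm at most $CL^{-1/2}$ in $L^1(|\xi|>L)$.

For the second term, the doubling condition gives $w(\xi-s)|\Delta_s(\xi)|\leq C(1+|s|)^M$ for some $M$. Monotonicity of $\psi_R$ gives
\[
\int_{|\xi|>L}|\Delta_s|\,d\xi\leq\frac{2|s|}{w((L-|s|)_+)}\leq\frac{C|s|}{1+(L-|s|)_+}.
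\]
We have $\int w|\hat f|^2d\xi=1+\mu_n$. By the Cauchy--Schwarz inequality, the norm of the second term in $L^1(|\xi|>L)$ is thus at most
\[
C\int_\R|\hat\chi(s)|\,\frac{(1+|s|)^{(M+1)/2}}{(1+(L-|s|)_+)^{1/2}}\,ds.
\]
This bound is independent of $R$ and tends to zero as $L\to\infty$. Together with Lemma \ref{lem:stab}, it shows that $\widehat{\chi f}$ converges in $L^1(\R)$ as $R\to\infty$. Hence the eigenfunctions converge locally uniformly in $A$.

\emph{Step 6: the limit.} Write $f^R$ for the eigenfunction of $\psi_R$, $Z_R$ for its set of zeros in $A$, and $f_n$ for the eigenfunction of $\psi$. By Steps 3 and 4, along a subsequence the $n-1$ points of $Z_R$ converge to points of $A$, which are zeros of $f_n$. Between consecutive points of $Z_R$ lies a critical point, where $|f^R|\geq c$ by \eqref{eq:trans}. By Step 5, the limit points are therefore distinct. Call their set $Z$.

Let $J\subset A$ be a compact interval. Wherever $|f^R|<c_J/2$ on $J$, the slope of $f^R$ exceeds $c_J/2$ in modulus. Moving from $x\in J$ in the direction in which $|f^R|$ decreases, we conclude that
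\[
|f^R(x)|\geq\tfrac12c_J\min\{1,\operatorname{dist}(x,Z_R\cup\partial J)\}.
\]
The same inequality follows for $f_n$ and $Z$. As $J$ is arbitrary, $Z$ is the whole zero set of $f_n$, and the linear lower bound holds at each of its points. The alternation of signs passes to the limit from $f^R$.
\end{proof}

\section{Counterexamples below the critical exponents}
\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $a>0$.
\begin{enumerate}
\item[(a)] If $d\geq3$ and $0<\gamma<d-2$, there are $\varepsilon>0$ and an integer $N>\gamma/2$ such that, for $\psi(k)=k^\gamma+\varepsilon k^{2N}$, the eigenfunction $f_1$ changes sign.
\item[(b)] If $d=1$ and $0<\gamma<1$, there is a symbol of the same form for which $f_2$ changes sign at least three times.
\item[(c)] Both phenomena also occur for \eqref{eq:int}, in dimensions $d\geq3$ and $d=1$ respectively, with a radial Schwartz kernel whose symbol is positive and strictly decreasing.
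\end{enumerate}
\end{theorem}

The symbols in (a) and (b) satisfy Assumption \ref{ass:ord} with exponent $\gamma$, and hence with any smaller exponent. So the exponents in Theorems \ref{thm:pos} and \ref{thm:osc} are optimal. The term $\varepsilon k^{2N}$ will serve to confine the low eigenfunctions to a finite-dimensional space of Laguerre functions, and we study this model first.

\begin{lemma}\label{lem:lag}
Let $0<s<\nu$, and let $m$ be a sufficiently large odd integer. Among real polynomials of degree at most $m$, the quotient
\[
\int_0^\infty P^2t^{\nu+s}e^{-t}dt\Big/\int_0^\infty P^2t^\nu e^{-t}dt
\]
has a minimiser which is unique up to a factor. It can be normalised so that $P(0)>0$ and $\int_0^\infty P\,t^\nu e^{-t/2}dt<0$.
\end{lemma}

\begin{proof}
Let $[\alpha]_j$ be the coefficient of $z^j$ in $(1-z)^{-\alpha}$. For $\alpha>0$ it is monotone in $j$ and comparable to $(j+1)^{\alpha-1}$. The Laguerre polynomials $L_j^{(\alpha)}$ are orthogonal with weight $t^\alpha e^{-t}$, with squared norm $\Gamma(\alpha+1)[\alpha+1]_j$. Their generating function $(1-z)^{-\alpha-1}e^{-tz/(1-z)}$ \cite[Sect 5.1]{Sz75} gives $L_j^{(\nu)}(0)>0$ and
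\[
L_j^{(\nu+s)}=\sum_{i\leq j}[s]_{j-i}L_i^{(\nu)},\qquad\int_0^\infty L_j^{(\nu)}t^\nu e^{-t/2}dt=2^{\nu+1}\Gamma(\nu+1)(-1)^j[\nu+1]_j .
\]
Write $P=\sum p_iL_i^{(\nu)}=\sum q_jL_j^{(\nu+s)}$. Testing the Euler--Lagrange equation against $L_j^{(\nu+s)}$, we obtain
\begin{equation}
p_i=\sum_{j=i}^m[s]_{j-i}q_j,\qquad q_j=\tau\sum_{i=0}^j\pi_j(i)p_i,\qquad\pi_j(i):=\frac{[s]_{j-i}[\nu+1]_i}{[\nu+s+1]_j},\label{eq:EL}
\end{equation}
where $\tau$ is $\Gamma(\nu+1)/\Gamma(\nu+s+1)$ times the value of the quotient. Each $\pi_j$ is a probability distribution. For any sequence $(p_i)$, Pascal's rule gives
\begin{equation}
\sum_i\pi_j(i)p_i-\sum_i\pi_{j+1}(i)p_i=\sum_{i=0}^j\pi_j(i)\frac{\nu+1+i}{\nu+s+1+j}\,(p_i-p_{i+1}).\label{eq:urn}
\end{equation}

System \eqref{eq:EL} has the form $q=\tau\mathcal Aq$, where the matrix $\mathcal A$ has positive entries. So the minimiser is unique up to a factor and is given by the Perron vector. Both sums in \eqref{eq:EL} preserve the cone of nonnegative nonincreasing sequences, the second by \eqref{eq:urn}. Iterating $\mathcal A$ on the vector $\mathbf 1$ of ones, we see that $q$ and $p$ are positive and nonincreasing. In particular, $P(0)>0$.

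We next show that $q_m\geq cq_0$; constants are now independent of large $m$. For each fixed $\epsilon\in(0,1/2]$, the mass of $\{i\leq\epsilon m\}$ under $\pi_m$ is bounded below. The least entry of $\mathcal A\mathbf 1$ is its last one, $\sum_i\pi_m(i)[s+1]_{m-i}\geq cm^s$. Hence $\tau\leq Cm^{-s}$. With $l:=\lfloor\epsilon m\rfloor$ and $m\geq1/\epsilon$,
\[
q_0=\tau p_0\leq\tau\bigl([s+1]_l\,q_0+[s+1]_m\,q_l\bigr)\leq C\epsilon^sq_0+Cq_l ,
\]
where $C$ does not depend on $\epsilon$. Fixing a small $\epsilon$ gives $q_l\geq cq_0$. For $i\leq l/2$ it follows that $p_i\geq[s+1]_{l-i}\,q_l\geq cm^sq_0\geq cp_0$. By \eqref{eq:EL}, $q_m\geq c\tau p_0=cq_0$.

It remains to find the sign of $S:=\sum_i(-1)^i[\nu+1]_ip_i$. Let $E_j$ be the coefficient of $z^j$ in $(1-z)^{-s-1}(1+z)^{-\nu-1}$. By \eqref{eq:EL} and summation by parts,
\[
S=q_mE_m+\sum_{j<m}(q_j-q_{j+1})E_j.
\]
Darboux's method \cite[Sect 8.4]{Sz75} gives $2^{s+1}E_j=(-1)^j[\nu+1]_j+\mathcal O((j+1)^{\nu-1}+(j+1)^s)$. Since $q$ is nonincreasing and $s<\nu$,
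\begin{equation}
2^{s+1}S=(-1)^m[\nu+1]_mq_m+S'+o(q_0m^\nu),\qquad S':=\sum_{j<m}(-1)^j[\nu+1]_j(q_j-q_{j+1}).\label{eq:S}
\end{equation}
By \eqref{eq:EL} and \eqref{eq:urn},
\[
S'=\tau\sum_{i<m}(p_i-p_{i+1})(\nu+1+i)[\nu+1]_i\sum_{j=i}^{m-1}(-1)^j[s]_{j-i}\,\rho_j,
\]
where $\rho_j:=[\nu+1]_j/\bigl((\nu+s+1+j)[\nu+s+1]_j\bigr)$ is decreasing and comparable to $(j+1)^{-s-1}$. The partial sums of $\sum_l(-1)^l[s]_l$ with at most $m$ terms are $\mathcal O(m^{(s-1)_+})$. By Abel's inequality, the inner sum is therefore $\mathcal O(m^{(s-1)_+}(i+1)^{-s-1})$. Thus
\[
|S'|\leq C\tau p_0\,m^{(s-1)_++\nu-s}=Cq_0\,m^{\nu-\min(s,1)}.
\]
The first term in \eqref{eq:S} has modulus at least $cq_0m^\nu$, so it dominates. Hence $S<0$ for large odd $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Put $\nu:=d/2-1$ and $s:=\gamma/2$, and fix $m$ as in Lemma \ref{lem:lag}. Let $\mathcal P$ be the space of real polynomials of degree at most $m$ in $|x|^2$. The space $e^{-|x|^2/2}\mathcal P$ is invariant under the Fourier transform. With $t=k^2$, the lemma says that $\int k^\gamma|\hat F|^2d\xi$ has a minimiser $F$ on the unit sphere of this space which is unique up to sign, with $\hat F(0)>0$ and $\int\hat F<0$. Thus $\int F>0$ and $F(0)<0$, so $F$ changes sign. Denote the minimum by $\mu_*$.

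A dilation changes the symbol only by an overall factor and a change of $\varepsilon$. We may therefore take $a=\sqrt{2N}$. Set
\[
\omega(x):=(1-|x|^2/2N)_+^N\leq e^{-|x|^2/2},\qquad B(u,w):=\int k^{2N}\hat u\,\overline{\hat w}\,d\xi.
\]
Let $P_j$ be the orthonormal polynomials in $|x|^2$ for the weight $\omega$ on $A$. The operator $P\mapsto(-\Delta)^N(\omega P)$ preserves degrees and is symmetric in $L^2(\omega\,dx)$. So the $P_j$ are its eigenfunctions, a known fact (see \cite{DKK17}). Comparison of leading coefficients gives the eigenvalues
\[
\Lambda_j=(2/N)^N\prod_{i=1}^N(j+i)(j+i+\nu).
\]
The functions $\omega P_j$ are $B$-orthogonal. They are complete among radial functions in $H_0^N$, because $B(u,\omega P_j)=\Lambda_j\langle u,P_j\rangle$. For $u=\sum u_j\omega P_j$ we have
\begin{equation}
B(u)=\sum\Lambda_ju_j^2,\qquad\|u\|^2\leq\sum u_j^2,\label{eq:B}
\end{equation}
the inequality following from $\omega^2\leq\omega$. Choose $\varepsilon:=(\Lambda_m\Lambda_{m+1})^{-1/2}$, and note that
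\[
\theta_N:=(\Lambda_m/\Lambda_{m+1})^{1/2}=\mathcal O(1/N).
\]

Let $N\to\infty$. For fixed $P\in\mathcal P$ we have $\varepsilon B(\omega P)\leq\theta_N\int\omega P^2\to0$, and $\omega P\to e^{-|x|^2/2}P$ in each fixed Sobolev norm. Hence $\limsup\mu_1\leq\mu_*$. The eigenfunction $f_1$ is radial and $\varepsilon B(f_1)\leq\mu_1$. By \eqref{eq:B}, its squared $L^2$-distance from $\omega\mathcal P$ is at most $B(f_1)/\Lambda_{m+1}\leq\theta_N\mu_1\to0$.

Along a subsequence, $f_1$ thus converges in $L^2(\R^d)$ to a unit vector of $e^{-|x|^2/2}\mathcal P$. By Fatou's lemma the limit is a minimiser, so it equals $\pm F$. Consequently $f_1$ changes sign for some large $N$.

(b) Take the symbol provided by (a) for $d=3$. The map $u\mapsto xu(|x|)$ identifies the radial problem in three dimensions with the odd problem on the interval. The lowest odd eigenfunction is $f_2$. It therefore changes sign in $(0,a)$, in $(-a,0)$, and between them.

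(c) For $t>0$, let $K_t$ be the kernel with symbol
\[
\hat K_t(k):=\exp\bigl(-t\bigl[(k^2+t^2)^{\gamma/2}-t^\gamma+\varepsilon k^{2N}\bigr]\bigr).
\]
It has the stated properties, and its eigenfunctions are those of $(1-\hat K_t)/t$. As $t\to0$, Lemma \ref{lem:stab} shows that $f_1$ (and $f_2$ if $d=1$) converges in $L^2$ to the eigenfunction in (a) or (b). The sign changes therefore persist for small $t$.
\end{proof}

As an illustration, consider the differential operators $\sum_{j\geq l}c_j(-\Delta)^j$ in a ball, with $l\geq1$, $c_l>0$ and finitely many nonzero $c_j\geq0$. By Theorems \ref{thm:pos} and \ref{thm:sharp}, all of them have a positive first Dirichlet eigenfunction if and only if $d\leq2l+2$. On an interval, all of them obey Sturm's count by Theorem \ref{thm:osc}.

\section{Toeplitz matrices}
\label{sec:toep}

In this section $\psi$ is a bounded even function on $(-\pi,\pi)$, nondecreasing and nonconstant on $(0,\pi)$. Let $T_N$, $N\geq2$, be the $N\times N$ Toeplitz matrix with symbol $\psi$, and write $\hat u(\theta):=\sum u_je^{ij\theta}$.

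Each eigenvalue $\mu$ lies in $(\psi(0^+),\psi(\pi^-))$ and is simple \cite{Tr93,Tr94}. Simplicity also follows as in Lemma \ref{lem:simple}, with the multiplier $(e^{i\theta}-e^{-i\theta_0})/(e^{i\theta}-e^{i\theta_0})$, where $\theta_0$ is the point at which $\psi$ crosses $\mu$. Each eigenvector is thus symmetric or skew-symmetric.

\begin{theorem}\label{thm:toep}
\emph{(a)} The entries of the eigenvector of the smallest eigenvalue of $T_N$ are nonzero and of one sign.

\emph{(b)} Suppose also that $(\psi(\theta)-\psi(0^+))/\sin\theta$ and $(\psi(\theta)-\psi(\pi^-))/\sin\theta$ are nondecreasing on $(0,\pi)$. Then the eigenvector of the $n$-th smallest eigenvalue has exactly $n-1$ sign changes. Its first and last entries are nonzero, and each zero entry lies between entries of opposite signs.
\end{theorem}

\begin{proof}
Let $f$ be a real eigenvector with eigenvalue $\mu$, and let $\T$ be the doubly infinite Toeplitz matrix with symbol $\psi-\mu$. Vectors are extended by zero.

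(a) Suppose that $f_l=0$. The vectors $g$ with $(\T g)_j=0$ for $1\leq j\leq N$, $j\neq l$, form a two-dimensional space. Choose a real $g\neq0$ in it with $\sum g_j=0$. Then $g_j=v_{j+1/2}-v_{j-1/2}$, where $v$ is supported on $\{\frac32,\dots,N-\frac12\}$. Put $z_j:=(j-l)(v_{j+1/2}+v_{j-1/2})$. Integration by parts in $\theta$ gives
\[
0=-2\pi\langle\T g,z\rangle=\int_{-\pi}^\pi|\hat v|^2\bigl(\sin\theta\,d\psi+(\psi-\mu)\,d\theta\bigr).
\]
The first term is nonnegative. The second is positive, for otherwise $v$, padded with a zero at either end, would give two independent eigenvectors for the smallest eigenvalue. So no entry vanishes. Linear deformation of $\psi$ to $2-2\cos\theta$ now proves (a).

(b) The measure $\sin\theta\,d\psi-(\psi-\mu)\cos\theta\,d\theta$ is affine in $\mu$. By hypothesis it is nonnegative for $\mu=\psi(0^+)$ and for $\mu=\psi(\pi^-)$. For our $\mu$ it is therefore nonnegative, and on $(0,\pi/2)$ it dominates $(\mu-\psi(0^+))\cos\theta\,d\theta$. Integration by parts shows that the integral of $|\hat u|^2/2\pi$ against it equals $\sum_j(\T u)_j(j-l)(u_{j+1}-u_{j-1})$. Hence, if $u\neq0$ is real and $(\T u)_j=0$ for $1\leq j\leq N$, $j\neq l$, then
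\begin{equation}
-l\,u_1(\T u)_0-(N+1-l)\,u_N(\T u)_{N+1}>0.\label{eq:disc}
\end{equation}
For $u=f$, this gives $\kappa:=-f_1(\T f)_0=-f_N(\T f)_{N+1}>0$. In particular $f_1f_N\neq0$.

Suppose that $f_l=0$. Solve $(\T v)_j=\delta_{jl}$, $1\leq j\leq N$, and set
\[
x_1:=\frac{v_1}{f_1},\qquad y_1:=\frac{(\T v)_0}{(\T f)_0},\qquad x_2:=\frac{v_N}{f_N},\qquad y_2:=\frac{(\T v)_{N+1}}{(\T f)_{N+1}}.
\]
Applied to $u=v-tf$, inequality \eqref{eq:disc} says that
\[
l(x_1-t)(y_1-t)+(N+1-l)(x_2-t)(y_2-t)>0\qquad\text{for all }t\in\R.
\]
So the closed segment joining $x_1$ to $y_1$ is disjoint from the one joining $x_2$ to $y_2$. On the other hand, $\sum_j(\T v)_jf_{j\pm1}=\sum_jv_j(\T f)_{j\pm1}$, that is,
\[
f_{l+1}=\kappa(y_1-x_2),\qquad f_{l-1}=\kappa(y_2-x_1).
\]
Hence $f_{l-1}f_{l+1}<0$. The number of sign changes is therefore constant under the linear deformation to $2-2\cos\theta$, which preserves the hypotheses. For that symbol it equals $n-1$.
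\end{proof}

Part (b) applies, for example, to $|\theta|$, to $|\sin(\theta/2)|^\alpha$ with $1\leq\alpha\leq2$, and to positive combinations of these symbols.

\section{Conclusion and outlook}
\label{sec:concl}

We have determined how far monotonicity of the symbol forces a convolution equation to behave like a Sturm--Liouville problem. On an interval it suffices for a simple spectrum, alternating parity and a positive principal eigenfunction. It does not suffice for the count of zeros, even for Schwartz kernels. The count holds as soon as $\psi(k)/k$ is nondecreasing, and positivity in a ball as soon as $\psi(k)/k^{d-2}$ is nondecreasing. Both exponents are optimal.

Optimality refers to the classes defined by Assumption \ref{ass:ord}; an individual symbol outside them may still have these properties. For example, Theorem \ref{thm:osc} covers $k^\alpha$ for all $\alpha\geq1$ and so overlaps with \cite{Zh26} when $1\leq\alpha<2$, but it does not contain the range $\alpha<1$ of that work.

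Nor does Theorem \ref{thm:osc} apply to bounded symbols. By Theorem \ref{thm:sharp}(c), an oscillation theorem for the integral equation \eqref{eq:int} needs a hypothesis beyond those of \cite{Po21}. It would be interesting to know whether logarithmic concavity of $\hat K$ is enough. That would include the sinc kernel and the kernel $1/(1+x^2)$.

In higher dimensions, we have not excluded the vanishing of $f_1$ at the centre of a disc, and we have not counted the zeros of the higher radial eigenfunctions.

\end{document}
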